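\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\ql}{\overline{\mathbb Q}_\ell}
\newcommand{\pH}{{}^p\mathcal H}

\title{Frobenius semisimplicity for convolution morphisms via galleries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Cataldo, Haines and Li proved that, for partial affine flag varieties of split groups over finite fields, the direct image of the intersection complex under a generalized convolution morphism is semisimple, Frobenius semisimple, even and Tate, and that its stalks are quotients of its global cohomology. We give a short proof of the whole statement. It rests on one observation: if galleries are sorted by the orbits of an Iwahori subgroup fixing a point $x$, then those passing through $x$ form a union of cells of an affine paving. Big cells, transversal slices and torus actions are not needed.
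\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and terminology}

\subsection{Introduction}

Let $f:V\to Y$ be a projective morphism of varieties over a finite field $k$. By the decomposition theorem \cite{BBD}, the complex $Rf_*\IC_V$ becomes semisimple over $\bar k$. That theorem does not exclude Jordan blocks of Frobenius, either in the complex or in its stalks. De Cataldo, Haines and Li conjectured that there are none. Their main theorem \cite[Thm.~2.2.2]{dHL} proves this, and more, for the generalized convolution morphisms $p:Z\to X$ between twisted products of affine Schubert varieties.

Their proof constructs negative parahoric loop groups, Iwahori-type decompositions and big cells \cite[\S\S3.6--3.8]{dHL}. These provide local product structures for $Z$ and for $p$, and transversal slices with contracting $\mathbb G_m$-actions. A retraction lemma and a weight argument then show that the intersection cohomology of $Z$ surjects onto each stalk of $Rp_*\IC_Z$. To our knowledge this is the only existing proof of the full theorem. Other methods reach special cases; see \S\ref{lit}.

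We replace all of these steps with two elementary inductions. Cover $Z$ by a Bott--Samelson variety $D$, viewed as a variety of galleries. Every Iwahori subgroup, whether or not it acts on $D$, defines an affine paving of $D$: record the orbit in which each chamber of the gallery lies. A fiber $F$ of $D\to X$ consists of the galleries passing through prescribed points $x_1,\dots,x_m$. For an Iwahori subgroup \emph{fixing $x_1$}, the galleries through $x_1$ form a union of cells. Restart at $x_1$ with an Iwahori subgroup fixing $x_2$, and continue. This paves both $F$ and its complement, so the cohomology of $D$ surjects onto that of $F$. The theorem then follows from \cite{BBD} and Chebotarev's density theorem.

No result of \cite{dHL} is used. In particular, we neither use nor reprove the general tools developed there (Theorems 2.1.1, 2.1.2, 2.3.1 and 2.4.1).

The results are stated in \S\ref{main}, and the classical facts we need about loop groups are listed in \S\ref{loop}. The paving theorem is proved in \S\ref{pfpav} and the main theorem in \S\ref{pfmain}. Earlier work and other ground fields are discussed in \S\ref{rmks}.

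\subsection{Good modules and good complexes}

Fix a finite field $k$, an algebraic closure $\bar k$ and a prime $\ell\ne\operatorname{char}k$. Varieties are reduced separated schemes of finite type, and all subvarieties and fibers carry the reduced structure. We put $\bar V=V\otimes_k\bar k$, work in the category $D^b_m(V,\ql)$ of \cite{BBD}, and write $f_*$ for $Rf_*$. For $V$ integral, the intersection complex $\IC_V$ is normalized to be $\ql$ in degree zero on the smooth locus, and $\IH^*(\bar V)=H^*(\bar V,\IC_V)$. If $y$ is a closed point, then $\bar y$ denotes a $\bar k$-point above it. Stalks at $\bar y$ and cohomology groups of fibers over $\bar y$ are modules for $\operatorname{Gal}(\bar k/k(y))$.

\begin{defi}
A graded Galois module $H^*$ is \emph{good} if $H^{2i+1}=0$ and $H^{2i}$ is a direct sum of copies of $\ql(-i)$, for all $i$. A complex in $D^b_m(V,\ql)$ is \emph{good} if it is pure of weight zero, has good stalks at all closed points, and is a direct sum of shifted simple perverse sheaves over $k$.
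\end{defi}

This restates the definition in \cite[\S1.2]{dHL}: semisimple, Frobenius semisimple, very pure of weight zero, even and Tate. Quotients of good modules are good.

\subsection{Twisted products and convolution morphisms}\label{setup}

Let $G$ be a split connected reductive $k$-group, with loop group $\G$, standard Iwahori subgroup $\B$ and extended affine Weyl group $\W$. All parahoric subgroups denoted $\PP,\Q,\R$ contain $\B$, and $\W_\R\subset\W$ is the finite Weyl group of $\R$. Subvarieties and maps are described on $\bar k$-points.

Let $w_1,\dots,w_r\in\W_\PP\backslash\W/\W_\PP$. Let $C_i=\overline{\PP w_i\PP}\subset\G$ be the preimage of the Schubert variety $X_\PP(w_i)\subset\G/\PP$. The \emph{twisted product} is
\[
X_\PP(w_\bullet)=\{(g_1\PP,\dots,g_r\PP)\mid g_{i-1}^{-1}g_i\in C_i\text{ for all }i\},\qquad g_0=1 .
\]

Let $\Q\supseteq\PP$, and let $w_i''$ be the image of $w_i$ in $\W_\Q\backslash\W/\W_\Q$. One says that $w_i$ is \emph{of $\Q$-type} if $\Q C_i=C_i$. This is automatic when $\Q=\PP$. Let $I=\{i_1<\dots<i_m\}\subseteq\{1,\dots,r\}$ and put $i_0=0$. The Demazure products $w''_{I,h}$, for $1\le h\le m$, are defined by
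\begin{equation}\label{dem}
\overline{\Q w''_{I,h}\Q}=\overline{\Q w''_{i_{h-1}+1}\Q}\cdots\overline{\Q w''_{i_h}\Q}.
\end{equation}
The \emph{generalized convolution morphism} attached to these data is
\[
p:X_\PP(w_\bullet)\longrightarrow X_\Q(w''_{I,\bullet}),\qquad (g_1\PP,\dots,g_r\PP)\longmapsto(g_{i_1}\Q,\dots,g_{i_m}\Q).
\]

\section{The main results}\label{main}

\subsection{Generalized convolution morphisms}

The following theorem and its first corollary contain Theorems 2.2.1 and 2.2.2 and Corollary 2.2.3 of \cite{dHL}.

\begin{tm}\label{A} {\bf (The theorem of de Cataldo, Haines and Li)}
Let $p:Z=X_\PP(w_\bullet)\to X=X_\Q(w''_{I,\bullet})$ be a generalized convolution morphism, with every $w_i$ of $\Q$-type.
\begin{enumerate}
\item The module $\IH^*(\bar Z)$ is good.
\item Let $x\in X$ be a closed point and $U\subseteq Z$ an open set containing $p^{-1}(x)$. Then $H^*(p^{-1}(\bar x),\IC_Z)$ is good, and $\IH^*(\bar U)$ surjects onto it by restriction.
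\item The complex $p_*\IC_Z$ is good. Over $k$, it is a finite direct sum of complexes $\IC_O(-j)[-2j]$, with $O\subseteq X$ closed and integral.
\item The fibers of $p$ are nonempty and geometrically connected.
\end{enumerate}
\end{tm}

\begin{cor}\label{B} {\bf (Twisted products and convolution products)}
For arbitrary $w_1,\dots,w_r$, the intersection cohomology of $X_\PP(w_\bullet)$ is good, and so are the complexes $\IC_{X_\PP(w_\bullet)}$ and $\IC_{X_\PP(w_1)}*\cdots*\IC_{X_\PP(w_r)}$.
\end{cor}

We also recover the refinement stated in \cite[Thm.~2.2.7]{dHL}.

\begin{cor}\label{C} {\bf (Supports and multiplicities)}
Each $O$ occurring in Theorem \ref{A}(3) is geometrically integral and $\Q$-stable. Put $d=\dim Z-\dim O$. The multiplicities $m_j$ of $\IC_O(-j)[-2j]$ satisfy $m_j=m_{d-j}$, and $m_{j-1}\le m_j$ for $2j\le d$.
\end{cor}

\subsection{Affine paving of fibers and of their complements}

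A variety is \emph{paved} if it has a finite filtration by closed subsets whose successive differences, the \emph{cells}, are affine spaces. The empty variety is paved.

A \emph{step} is a subset $\R\tau\subset\G$, where $\R$ is a parahoric subgroup and $\tau\in\W$ has length zero. Since $\tau$ normalizes $\B$, a step is stable under $\B$ on both sides. The elements $\tau$ serve only to reach all connected components of $\G$.

\begin{defi}
The \emph{gallery variety} of a sequence of steps is
\[
D=D(\R_1\tau_1,\dots,\R_n\tau_n)=\{(c_1\B,\dots,c_n\B)\mid c_{j-1}^{-1}c_j\in\R_j\tau_j\text{ for all }j\},
\]
where $c_0=1$. It is a point if $n=0$. Define
\[
\rho_j:D\to\G/\R_j,\qquad (c_1\B,\dots,c_n\B)\mapsto c_{j-1}\R_j ,
\]
and put $\rho_J=(\rho_j)_{j\in J}$ for $J\subseteq\{1,\dots,n\}$.
\end{defi}

\begin{tm}\label{P} {\bf (Paving theorem)}
Let $D$ be a gallery variety, and let $F\subseteq\bar D$ be the fiber of some $\rho_J$ over a $\bar k$-point.
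\begin{enumerate}
\item Both $F$ and $\bar D\setminus F$ are paved.
\item The restriction $H^*(\bar D,\ql)\to H^*(F,\ql)$ is surjective, and both modules are good.
\end{enumerate}
\end{tm}

\section{Partial affine flag varieties}\label{loop}

\subsection{The Bruhat decomposition}

We use four classical facts; see \cite{IM}, \cite[Thm.~1.4, \S8 and Appendix]{PR} and \cite[\S\S1--2]{Ri}. Elements of $\W$ are represented by $k$-points of $\G$.

\begin{itemize}
\item[(F1)] The quotient $\G/\R$ is ind-projective. The projection $\eta:\G/\B\to\G/\R$ is an \'etale locally trivial bundle. Its fiber $\R/\B$ is the flag variety of a split connected reductive group, and is paved by the Schubert cells $\B v\B/\B$, $v\in\W_\R$.

\item[(F2)] The $\B$-orbits in $\G/\R$ are the distinct sets $\B u\R/\R$, where $u$ runs over the elements that are shortest in their cosets $u\W_\R$. For such $u$ and for $v\in\W_\R$, one has $\B u\B v\B=\B uv\B$.

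\item[(F3)] For such $u$, let $U_u\subset\B$ be the subgroup which is the product of the affine root groups $U_a$ with $a>0$ and $u^{-1}a<0$. Then $b\mapsto bu\R$ is an isomorphism $U_u\to\B u\R/\R$.

\item[(F4)] Let $s_1\cdots s_l\tau$ be a reduced expression for the longest element of a double coset $w\in\W_\PP\backslash\W/\W_\PP$, with $\tau$ of length zero. Then $\overline{\PP w\PP}=\PP_{s_1}\cdots\PP_{s_l}\B\tau$, where $\PP_s$ is the parahoric subgroup $\B\cup\B s\B$.
\end{itemize}

Fact (F3) does not depend on big cells. The orbit map is bijective by the normal form in the Bruhat decomposition. Its differential is injective because, $u$ being shortest, each $u^{-1}a$ is strictly negative on the facet of $\R$, so that $\operatorname{Lie}(u^{-1}U_uu)\cap\operatorname{Lie}\R=0$.

\subsection{The projection over an orbit}

By an \emph{Iwahori subgroup} we mean any conjugate $g\B g^{-1}$ with $g\in\G(\bar k)$.

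\begin{lm}\label{one}
Let $\B'$ be an Iwahori subgroup and $O\subset\G/\R$ a $\B'$-orbit. Over $\bar k$, there is an isomorphism $\eta^{-1}(O)\cong O\times\R/\B$, compatible with the maps to $O$, under which the $\B'$-orbits become the products of $O$ with the Schubert cells.
\end{lm}

\begin{proof}
After translating, we may assume that $\B'=\B$ and $O=\B u\R/\R$, with $u$ as in (F2). By (F3), the map
\[
U_u\times\R/\B\longrightarrow\eta^{-1}(O),\qquad(b,y)\longmapsto buy
\]
is an isomorphism over $U_u\cong O$. By (F2), it sends $U_u\times\B v\B/\B$ into the orbit $\B uv\B/\B$. These orbits are distinct for distinct $v\in\W_\R$, so each inclusion is an equality.
\end{proof}

\section{Proof of the paving Theorem \ref{P}}\label{pfpav}

\subsection{Generalities on pavings}\label{gen}

The following are paved, directly from the definition: a locally closed union of cells of a paving; a product of paved varieties; a variety with a finite closed filtration whose successive differences are paved.

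If $V$ is a paved $\bar k$-variety, the long exact sequences of the filtration give $H_c^{\rm odd}(V,\ql)=0$. If $V$ is also projective, they show that the fundamental classes of the closures of the cells form a basis of homology (cf.\ \cite[Ex.~19.1.11]{Fu}). Dually, restriction to the closures $T$ of the $i$-dimensional cells is an isomorphism
\begin{equation}\label{cycle}
H^{2i}(V,\ql)\xrightarrow{\ \sim\ }\bigoplus_T H^{2i}(T,\ql)=\bigoplus_T\ql(-i).
\end{equation}

\subsection{One paving for each Iwahori subgroup}

Let $D_j$ be the gallery variety of the first $j$ steps of $D$. The map $\rho_j$ is already defined on $D_{j-1}$. Right multiplication by $\tau_j^{-1}$ is a $\G$-equivariant automorphism of $\G/\B$, and the $j$-th condition defining $D$ says that $\eta(c_j\tau_j^{-1}\B)=c_{j-1}\R_j$. Therefore
\begin{equation}\label{tower}
D_j\cong D_{j-1}\times_{\G/\R_j}\G/\B ,
\end{equation}
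with last coordinate $c_j\tau_j^{-1}\B$. By (F1), the variety $D$ is smooth, projective and geometrically connected.

\begin{lm}\label{cells}
Let $\B'$ be any Iwahori subgroup. The nonempty sets
\[
\bar D\cap(O_1\times\dots\times O_n),
\]
where $O_1,\dots,O_n$ are $\B'$-orbits in $\G/\B$, are the cells of a paving of $\bar D$.
\end{lm}

We call it the \emph{$\B'$-paving}.

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $A$ be a cell of $\bar D_{n-1}$. Then $\rho_n(A)$ lies in a single $\B'$-orbit of $\G/\R_n$; for $n=1$ this holds because $A$ is a point. By \eqref{tower} and Lemma \ref{one}, the preimage of $A$ in $\bar D$ is $A\times\R_n/\B$. Prescribing the orbit of $c_n\B$, or equivalently that of $c_n\tau_n^{-1}\B$, cuts out the product of $A$ with a Schubert cell. These products pave the preimage of $A$, and the preimages of the various $A$ are the successive differences of a closed filtration of $\bar D$.
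\end{proof}

\subsection{Proof of Theorem \ref{P}}

(1) We use induction on $|J|$. If $J$ is empty, then $F=\bar D$ and Lemma \ref{cells} applies. Otherwise, let $F$ be the fiber over $(x_i)_{i\in J}$. Put $j=\min J$, write $x_j=g\R_j$, and take $\B'=g\B g^{-1}$.

The point $x_j$ is a $\B'$-orbit. So whether $c_{j-1}\R_j=x_j$ depends only on the $\B'$-orbit of $c_{j-1}\B$. Hence the closed subsets
\[
E\subseteq\bar D\qquad\text{and}\qquad E'\subseteq\bar D_{j-1}
\]
defined by the condition $\rho_j=x_j$ are unions of cells of the $\B'$-pavings. In particular, $\bar D\setminus E$ and $E'$ are paved.

Let $D''=D(\R_j\tau_j,\dots,\R_n\tau_n)$. When $c_{j-1}\R_j=g\R_j$, the condition $c_{j-1}^{-1}c_j\in\R_j\tau_j$ is equivalent to $g^{-1}c_j\in\R_j\tau_j$. Cutting a gallery in two therefore gives an isomorphism
\[
E\xrightarrow{\ \sim\ }E'\times\bar D'',\qquad(c_i\B)_i\longmapsto\big((c_i\B)_{i<j},\ (g^{-1}c_i\B)_{i\ge j}\big).
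\]
It carries $F$ onto $E'\times F''$, where $F''\subseteq\bar D''$ is defined by the $|J|-1$ conditions $\rho_i=g^{-1}x_i$, $i\in J\setminus\{j\}$. (We keep the numbering of the steps.) By induction, $F''$ and $\bar D''\setminus F''$ are paved. Thus $F$ is paved. So is $\bar D\setminus F$, since it consists of the closed part $E'\times(\bar D''\setminus F'')$ and the open part $\bar D\setminus E$.

\smallskip
(2) By (1), $F$ has no odd cohomology, and the last term vanishes in the exact sequence
\[
H^{2i}(\bar D,\ql)\longrightarrow H^{2i}(F,\ql)\longrightarrow H_c^{2i+1}(\bar D\setminus F,\ql).
\]
This proves surjectivity. The $\B$-orbits in $\G/\B$ are defined over $k$, hence so are the cells of the $\B$-paving of $\bar D$. For this paving, \eqref{cycle} is Galois equivariant. So $H^*(\bar D,\ql)$ is good, and so is its quotient $H^*(F,\ql)$. \qed

\section{Proofs of Theorem \ref{A} and of its corollaries}\label{pfmain}

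\subsection{The input from the theory of perverse sheaves}\label{bbd}

Let $f:V\to Y$ be a projective morphism of $k$-varieties, with $V$ integral, and put $K=f_*\IC_V[\dim V]$. The following hold over $k$.
\begin{itemize}
\item[(a)] The complex $f_*\IC_V$ is pure of weight zero, and the perverse sheaves $\pH^i(K)$ are pure \cite[5.1.14, 5.3.2, 5.4.4]{BBD}.
\item[(b)] The map $K\to K(1)[2]$ given by a relatively ample line bundle induces isomorphisms $\pH^{-i}(K)\cong\pH^i(K)(i)$ for all $i\ge0$ \cite[5.4.10]{BBD}.
\item[(c)] If $M$ is a pure perverse sheaf and $\iota$ is an open immersion, then $M$ is the direct sum of $\iota_{!*}\iota^*M$ and a perverse sheaf supported on the complement \cite[5.3.11]{BBD}.
\end{itemize}
Deligne's splitting criterion \cite{De} says that a bounded complex with the property in (b) is isomorphic to $\bigoplus_i\pH^i(K)[-i]$. It is a formal statement about $t$-structures, so it applies over $k$. By (c) and noetherian induction, we obtain a finite decomposition
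\begin{equation}\label{dt}
f_*\IC_V\cong\bigoplus_a\IC_{Y_a}(L_a)[-d_a]\qquad\text{in }D^b_m(Y,\ql).
\end{equation}
Here $Y_a\subseteq Y$ is closed and integral, and $L_a$ is a nonzero lisse sheaf on a smooth dense open set $Y_a^\circ\subseteq Y_a$. This general decomposition is also the starting point of \cite{dHL}; see \cite[\S2.1]{dC}. It allows the $L_a$ to have Jordan blocks.

\begin{lm}\label{cheb} {\bf (Good stalks force constant coefficients)}
Suppose that $H^*(f^{-1}(\bar y),\IC_V)$ is good for every closed point $y\in Y$. Then
\[
f_*\IC_V\cong\bigoplus_a\IC_{Y_a}(-n_a)[-2n_a]
\]
for some integers $n_a$, and this complex is good.
\end{lm}

\begin{proof}
Let $y\in Y_a^\circ$ be a closed point. By \eqref{dt} and proper base change, $(L_a)_{\bar y}$ is a direct summand of $H^{d_a}(f^{-1}(\bar y),\IC_V)$. So $d_a=2n_a$ is even, and the Frobenius at $y$ acts as the identity on $L_a(n_a)_{\bar y}$. By Chebotarev's theorem \cite[Thm.~7]{Se}, the Frobenius conjugacy classes of the closed points generate a dense subgroup of the arithmetic fundamental group $\pi_1(Y_a^\circ)$. Hence $L_a(n_a)$ is a direct sum of copies of $\ql$, which gives the formula.

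The summands are shifted simple perverse sheaves. The complex is pure of weight zero by (a), and its stalks are good by hypothesis.
\end{proof}

\subsection{Covering a twisted product by galleries}

From now on, $p:Z\to X$ is as in Theorem \ref{A}. The $\Q$-type hypothesis allows us to insert $\Q$ as a step between consecutive factors.

\begin{lm}\label{cover}
There are a gallery variety $D$ and sets of indices $J,J'$ such that $\pi:=\rho_J$ maps $D$ onto $Z$ and $p\circ\pi=\rho_{J'}$. Moreover, $p$ is surjective.
\end{lm}

\begin{proof}
For each $i$, write $C_i=\PP_{s_1}\cdots\PP_{s_l}\B\tau$ as in (F4), and form the sequence of steps
\[
\Gamma_i=(\Q,\ \PP_{s_1},\dots,\PP_{s_l},\ \B\tau,\ \PP).
\]
The product of these steps is $\Q C_i\PP=C_i$. Let $D$ be the gallery variety of the concatenation $(\Gamma_1,\dots,\Gamma_r,\Q)$, and let $e_i$ be the position of the last step of $\Gamma_i$. Step $e_i$ is $\PP$ and step $e_i+1$ is $\Q$, so
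\[
\rho_{e_i}=c_{e_i-1}\PP=c_{e_i}\PP,\qquad\rho_{e_i+1}=c_{e_i}\Q .
\]
Take $J=\{e_1,\dots,e_r\}$ and $J'=\{e_i+1\mid i\in I\}$. Since the steps of $\Gamma_i$ have product $C_i$, the image of $\rho_J$ is exactly $Z$. The displayed formulas give $p\circ\rho_J=\rho_{J'}$.

It remains to see that $p$ is onto. The set $C_i\Q/\Q$ is closed in $\G/\Q$, being the image of the projective variety $X_\PP(w_i)$. Since $C_i\Q=\Q C_i\Q$ lies between $\Q w_i''\Q$ and its closure, it equals that closure. Thus \eqref{dem} becomes
\[
\overline{\Q w''_{I,h}\Q}=C_{i_{h-1}+1}\cdots C_{i_h}\Q .
\]
Given $(x_1,\dots,x_m)\in X$, we can therefore choose, for $h=1,\dots,m$ in turn, elements $g_i\in g_{i-1}C_i$ ($i_{h-1}<i\le i_h$) with $g_{i_h}\Q=x_h$. Any choice of $g_i\in g_{i-1}C_i$ for $i>i_m$ completes these to a preimage in $Z$.
\end{proof}

In particular, $Z$ and $X$ are projective and geometrically integral, as they are images of $D$.

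\subsection{Proof of Theorem \ref{A}}

Let $\pi:D\to Z$ be as in Lemma \ref{cover}. Since $D$ is smooth, $\IC_D=\ql$. By Theorem \ref{P}(2), Lemma \ref{cheb} applies to $\pi=\rho_J$ and gives
\[
\pi_*\ql\cong\bigoplus_a\IC_{Z_a}(-n_a)[-2n_a].
\]
Take a smooth point of $Z$ lying on none of the $Z_a\ne Z$. As $\pi$ is surjective, the stalk of $R^0\pi_*\ql$ there is nonzero. Hence $(Z_a,n_a)=(Z,0)$ for some $a$. That is, $\IC_Z$ is a direct summand of $\pi_*\ql$ over $k$.

Let $x\in X$ be a closed point, and let $F=(p\pi)^{-1}(\bar x)$. By proper base change, the restriction map
\begin{equation}\label{res1}
\IH^*(\bar Z)\longrightarrow H^*(p^{-1}(\bar x),\IC_Z)
\end{equation}
is then a direct summand, compatibly with the Galois actions, of the restriction map
\begin{equation}\label{res2}
H^*(\bar D,\ql)\longrightarrow H^*(F,\ql).
\end{equation}
Since $F$ is a fiber of $\rho_{J'}$, Theorem \ref{P}(2) shows that \eqref{res2} is a surjection of good modules. Hence so is \eqref{res1}. This proves (1). It also proves (2), because \eqref{res1} factors through $\IH^*(\bar U)$.

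Part (3) follows from (2) and Lemma \ref{cheb}, applied to $p$.

Finally, $F$ is nonempty by Lemma \ref{cover}, and connected because \eqref{res2} is onto in degree zero. So its image $p^{-1}(\bar x)$ is nonempty and connected. This proves (4) over closed points. It follows over all points, since the locus where the fiber is geometrically connected is constructible \cite[9.7.7]{EGA}. \qed

\subsection{Proofs of Corollaries \ref{B} and \ref{C}}

For Corollary \ref{B}, take $\Q=\PP$. If $I=\{1,\dots,r\}$, then $p$ is the identity. If $I=\{r\}$, then $p_*\IC_Z$ is the convolution product. \qed

\smallskip
For Corollary \ref{C}, note that $\IH^0(\bar O)(-j)$ is a summand of $\IH^{2j}(\bar Z)$ for some $j$. By Theorem \ref{A}(1), Frobenius acts trivially on $\IH^0(\bar O)$. This is the permutation module on the irreducible components of $\bar O$, which Frobenius permutes transitively, so there is only one component. Since $p$ is $\Q$-equivariant, $\Q$ permutes the finitely many supports $\bar O$; being connected, it preserves each of them. Lastly, $\IC_O(-j)[-2j]$ contributes to $p_*\IC_Z[\dim Z]$ in perverse degree $2j-d$, so the assertions on the $m_j$ follow from \S\ref{bbd}(b). \qed

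\section{Remarks on earlier work and on other fields}\label{rmks}

\subsection{Relation to earlier work}\label{lit}

For full flag varieties of reductive or Kac--Moody groups, cases of Corollary \ref{B} are due to Beilinson--Ginzburg--Soergel \cite{BGS} and Bezrukavnikov--Yun \cite{BY}; see also Achar--Riche \cite{AR}. These works are compared with Theorem \ref{A} in \cite[\S8.1]{dHL}. Studying intersection complexes as summands of direct images from Bott--Samelson varieties is a classical method \cite{Sp}. The outline of \S\ref{pfmain} follows \cite{dHL}, and Lemma \ref{cheb} is a variant, for Tate stalks, of their fiberwise criterion.

The closest precedent for Theorem \ref{P} is \cite[\S7.1]{dHL}, an argument credited there to a referee. It exhibits a fiber of a Demazure map to $\G/\B$ as a union of Bia{\l}ynicki-Birula cells, using a cocharacter that contracts a big cell. It leads there to a second proof of the goodness of convolution products, but is not applied to surjectivity or to generalized convolution morphisms. Gaussent \cite{Ga} and H\"arterich \cite{Hae} pave Demazure fibers in finite type by intersecting them with the cells of the $\B$-paving. Haines \cite{Ha} paves them by induction with the $BN$-pair relations, and paves general convolution fibers by products of copies of $\mathbb A^1$ and $\mathbb G_m$. A paving of the fiber alone does not give the surjectivity in Theorem \ref{A}(2).

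Pavings of the kind in Lemma \ref{cells} are well known, in the language of retractions of buildings \cite{Ga,GL} and in connection with Deodhar's decomposition \cite{Du}. It is also standard to deduce surjectivity from the cohomology of a complement. Shchigolev \cite{Sh1,Sh2} uses that device, along with pavings, for subsets of complex Bott--Samelson varieties cut out by several conditions. Fiebig and Williamson \cite{FW} obtain surjectivity onto the stalks of parity sheaves by means of attractive torus actions.

What we add is to center the paving at the prescribed point, to move the center at each condition, and to insert the steps $\Q$ so that this covers every generalized convolution morphism of Theorem \ref{A}.

\subsection{Other fields, and finite flag varieties}

The proofs apply unchanged to finite flag varieties, with $G$ and its parabolic subgroups in place of $\G$ and its parahoric subgroups.

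The pavings and the surjectivity in Theorem \ref{P} hold over any algebraically closed field, with the same proof. To pass to the surjectivity in Theorem \ref{A}(2), one needs only that $\IC_Z$ is a summand of $\pi_*\ql$, which the decomposition theorem provides. The authors of \cite[\S8.2]{dHL} remark that they knew no proof of this surjectivity avoiding weights. In the present argument, weights enter only insofar as they are used to prove the decomposition theorem itself.

\end{document}
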